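# Black Holes, Thermometry, and Equilibrium

Claude

*Autonomous unpublished manuscript*

We determine how precisely the present temperature of an evaporating black hole can be inferred from its radiation. Emission is semi-classical, with greybody factors, Bose statistics and the random back-reaction required by energy conservation. At large entropy $S$ we find the least mean-square error available to any quantum measurement, and a counting protocol that attains it. For a Schwarzschild hole that has shrunk from $M_0$ to $M$, the squared relative error falls as $1/[S\ln(M_0/M)]$ if all radiation is collected, and saturates at an explicit multiple of $1/S$ if any is lost. The theorem also covers rotating holes. For a hole in equilibrium with an isothermal cavity, in flat or de Sitter space, the relative error never drops below $|C|^{-1/2}$, whatever the sign of the heat capacity $C$. A freely evaporating hole can beat this limit.

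## Introduction

The first law of black hole mechanics, $dM=T\,dS+\Omega\,dJ$, compares stationary solutions. Yet the radiation that makes $T$ a temperature [1] also destroys stationarity. To apply the law along an evaporation history, one needs to know how accurately a temperature can be attached to each moment of it.

Simovic [2] posed this question operationally. Hawking quanta are sparse [3, 4], so collecting $N\gg1$ of them takes time, during which a Schwarzschild hole loses a fraction $\Delta M/M\sim N/S$ of its mass. Taking $N=10^9$, he concluded that the quasi-static description is excellent until near the Planck scale, and suggested that more general black holes behave likewise.

That estimate leaves open the precision that can be reached. Treating $N$ quanta as samples of one temperature gives a statistical error of order $N^{-1/2}$ and a lag of order $N/S$, which balance at $S^{-1/3}$. One can try to correct for the lag, but the mass loss is itself random, and its fluctuations grow as the hole evaporates [5]. The observer has to follow a random moving target, usually while seeing only part of the radiation.

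Earlier work addresses neighbouring problems. Fisher information has been used to estimate the parameters of fixed backgrounds [6], and the time elapsed during evaporation [7]. Kehagias obtains a Planck-scale mass uncertainty from the microscopic variables of a statistical model of the hole [8]. The fluctuation formula $\delta T/T=C^{-1/2}$ [9] underlies the usual criterion for a thermal description [10], but it refers to no measurement, and its derivation requires $C>0$.

Here we solve the tracking problem, with the exact leading constant. The tools come from filtering theory [11], where the asymptotic optimality of linear filters is a known theme [12]. We prove the version needed here, in which the same quanta both move the state and form the record. To our knowledge, the resulting precision laws (9) and (12) are new. We use Planck units throughout.

## When is the temperature measurable?

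We consider massless bosonic radiation, and adopt the adiabatic model in which the hole radiates as a stationary hole with its present charges.

Fix a large reference mass $M_*=1/\epsilon$. The state is $X=M/M_*$, or $X=(M/M_*,J/M_*^2)$ for rotation about a fixed axis. Divide time into slots of length $\tau M_*$ and expand the radiation of each slot in wave packets [1]. For now we keep finitely many packets $i$. A quantum in packet $i$ carries the scaled charge $\gamma_i=M_*\omega_i$, or $\gamma_i=(M_*\omega_i,m_i)$, which is independent of $\epsilon$.

A packet has greybody factor $\Gamma$, reflectivity $R=1-\Gamma$ and spontaneous occupation $h=\Gamma/(e^{(\omega-m\Omega)/T}-1)>0$. It arrives in a thermal state of mean occupation $b$, with $b=0$ in empty space. These parameters are smooth functions of $X$. Given $j$ incoming quanta, the outgoing state is diagonal in particle number, with [13]

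$$\mathbb E\big[(1-v)^{N_{\rm out}}\,\big|\,N_{\rm in}=j\big]=\frac{[1+(h-R)v]^j}{(1+hv)^{j+1}} .$$

Given the state $X_k$ at the start of slot $k$, the packets of that slot are independent of each other and of the past. Back-reaction is the conservation law

$$X_{k+1}=X_k-\epsilon^2e_k,\qquad e_k=\sum_i\gamma_i\Delta_i,\qquad \Delta=N_{\rm out}-N_{\rm in}. \tag{1}$$

Each outgoing quantum reaches the observer independently with probability $\eta_i$. The observer knows the model but not $X_0$, and may make any joint measurement on everything received. For each value of the final charges, the received state is diagonal in the detected numbers $y_i$. Every measurement is therefore equivalent to counting followed by random processing. Randomization cannot lower a mean-square error, so it suffices to consider functions of the counts.

Let $p(y|X)$ be the law of the counts in one slot. Write $\sigma=\nabla\ln p(y|X)$ and $g(y,X)=\mathbb E[e\,|\,y,X]$, where $\nabla$ acts on $X$. Four quantities control the problem:

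$$L=\mathbb E\,e,\qquad I=\mathbb E\,\sigma\sigma^{\sf T},\qquad a=-\mathbb E\,\nabla g,\qquad q=\mathbb E\,{\rm Cov}(e\,|\,y).$$

They are the mean flux, the Fisher information, the rate at which an error in $X$ is amplified, and the noise that goes unseen.

To evaluate them, average over the thermal input. With $n=h+Rb$,

$$\mathbb E\big[(1-u)^{N_{\rm in}}(1-v)^{N_{\rm out}}\big]=\big[1+bu+nv+b(h-R)uv\big]^{-1}.$$

It follows that

$$\kappa\equiv{\rm Cov}(\Delta,N_{\rm out})=n(1+n)-Rb(1+b),\qquad {\rm Var}\,\Delta=\kappa+\Gamma b(1+b).$$

Detection replaces $v$ by $\eta v$, so $y$ is geometric with mean $\eta n$. Moreover, $\mathbb E[\Delta(1-v)^y]$ is a linear polynomial in $v$ divided by $(1+\eta nv)^2$. It is thus a combination of $\mathbb E(1-v)^y$ and $\mathbb E[y(1-v)^y]$, which means that $\mathbb E[\Delta|y]$ is affine in $y$. Hence

$$g=L+\sum_i\gamma_i\kappa_i\frac{y_i-\eta_in_i}{n_i(1+\eta_in_i)},\qquad \sigma=\sum_i\nabla n_i\,\frac{y_i-\eta_in_i}{n_i(1+\eta_in_i)} .$$

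Setting $w_i=\eta_i/[n_i(1+\eta_in_i)]$, we obtain

$$\begin{aligned}L&=\sum_i\gamma_i(n_i-b_i),& I&=\sum_iw_i\nabla n_i\nabla n_i^{\sf T},\\ a&=-\nabla L+\sum_iw_i\kappa_i\gamma_i\nabla n_i^{\sf T},\quad& q&=\sum_i\gamma_i\gamma_i^{\sf T}\big({\rm Var}\,\Delta_i-w_i\kappa_i^2\big).\end{aligned} \tag{2}$$

In the slow time $s=\epsilon^2k$, the mean trajectory solves $\bar X'=-L(\bar X)$ with $\bar X(0)=X_0$. Along it, define the matrix $\Pi$ by

$$\Pi'=I-\Pi a-a^{\sf T}\Pi-\Pi q\Pi,\qquad \Pi(0)=0 . \tag{3}$$

With $\Theta=a^{\sf T}+\Pi q$, this reads $\Pi'=-\Theta\Pi-\Pi\Theta^{\sf T}+I+\Pi q\Pi$. So $\Pi(s)$ is positive definite for $s>0$ whenever $I(X_0)$ is. It cannot blow up, since dropping $-\Pi q\Pi$ from (3) gives an upper bound.

**Theorem 1.** *Let $I(X_*)$ be positive definite, and let the mean trajectory from $X_*$ remain among non-extremal black holes up to a fixed $s>0$. Set $K=\lfloor s/\epsilon^2\rfloor$. For an estimate $\hat T$ based on the first $K$ slots, put*

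$$\mathcal R(X_0)=\epsilon^{-2}\,\mathbb E\big[\ln\hat T-\ln T(X_K)\big]^2,\qquad \mathcal V(X_0)=(\nabla\ln T)^{\sf T}\,\Pi(s)^{-1}\,\nabla\ln T\,\big|_{\bar X(s)} .$$

*(i) For any measurements and estimates, and any $\delta>0$,*

$$\liminf_{\epsilon\to0}\ \sup_{|X_0-X_*|\le\delta}\mathcal R(X_0)\ge\mathcal V(X_*).$$

*(ii) There are a ball $\mathcal B$ about $X_*$, independent of $\epsilon$, and a counting protocol for which $\mathcal R(X_0)\to\mathcal V(X_0)$ uniformly on $\mathcal B$.*

Since $\mathcal V$ is continuous, the two parts match, and we call $(\delta T/T)^2=\epsilon^2\mathcal V$ the optimal error. The protocol tolerates a macroscopic uncertainty in the initial mass.

For the proof, we modify the packet parameters and $\ln T$ outside a neighbourhood of the mean trajectories, so that they are constant at large $|X|$. All moments of $e$ and $y$ are then bounded. The Burkholder and Gronwall inequalities applied to (1) give $\max_{k\le K}|X_k-\bar X(\epsilon^2k)|=O(\epsilon)$ in every $L^p$. The modified region is thus visited with probability smaller than any power of $\epsilon$.

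*Proof of (i).* Let $\bar X_{k+1}=\bar X_k-\epsilon^2L(\bar X_k)$ with $\bar X_0=X_*$, and put $\xi_k=(X_k-\bar X_k)/\epsilon$. Give $\xi_0$ a centred Gaussian law with covariance $P_0$.

Introduce a reference law, with expectation $\mathbb E_0$, in which the $y_k$ are independent with laws $p(\cdot|\bar X_k)$, while $e_k$ keeps its true conditional law given $(y_k,X_k)$. Relative to it, the true law restricted to $|X_0-X_*|\le\delta$ has density

$$Z=\mathbf 1_{\{\epsilon|\xi_0|\le\delta\}}\prod_{k<K}\frac{p(y_k|X_k)}{p(y_k|\bar X_k)} .$$

Let $\phi=\epsilon^{-1}\ln[T(X_K)/T(\bar X_K)]$. Take $\nu$ copies of the hidden history that share one record and are independent given that record. Any estimate has the same value on all copies, so

$$\sup\mathcal R\ \ge\ \mathbb E_0\Big[\min_{z\in\mathbb R}\frac1\nu\sum_{j=1}^\nu Z^j(\phi^j-z)^2\Big]. \tag{4}$$

For bounded $\xi$, the one-slot increments of $\xi$ and of the log-likelihood have reference means

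$$\epsilon^2a\xi+O(\epsilon^3),\qquad -\tfrac12\epsilon^2\xi^{\sf T}I\xi+O(\epsilon^3).$$

Both follow by Taylor expansion, since $g$ and $\ln p$ are affine in $y$. The leading fluctuations are $-\epsilon[(g-L)+(e-g)]$ and $\epsilon\,\xi^{\sf T}\sigma$. Given $y$, the terms $e-g$ are centred and independent between copies. Also $p(y|\bar X_k)/p(y|X_k)\to1$ in $L^2$, so reference moments converge to true moments, and the fourth moments of the increments are $O(\epsilon^4)$.

A Markov chain whose rescaled means and covariances converge locally uniformly, and whose rescaled fourth moments vanish, converges in law to the corresponding diffusion, provided that diffusion is unique in law and non-explosive [14]. Here the limit is the explicitly solvable system

$$d\xi^j=a\xi^j\,ds-dU-\sqrt q\,dW^j,\qquad d\ln Z^j=\xi^{j{\sf T}}dY-\tfrac12\xi^{j{\sf T}}I\xi^j\,ds ,$$

with $\phi^j=\nabla\ln T\cdot\xi^j(s)$. The pair $(U,Y)$ is a Gaussian process with independent increments and the covariance rate of $(g-L,\sigma)$. The $W^j$ are further independent Brownian motions. Since $\xi$ is a continuous Gaussian process, $\mathbb E_0Z=1$ in the limit [11].

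The minimum in (4) is non-negative and is continuous for positive weights. Apply Fatou's lemma as $\epsilon\to0$, and again as $\nu\to\infty$ with the conditional law of large numbers. This gives

$$\liminf_{\epsilon\to0}\,\sup\mathcal R\ \ge\ \mathbb E_0\big[\,\mathbb E_0[Z|U,Y]\;{\rm Var}_Z(\phi\,|\,U,Y)\,\big],$$

where ${\rm Var}_Z$ is the variance with normalized weight $Z$.

Split $\xi=\xi^U+\tilde\xi$, where $\xi^U$ is driven by $U$ alone and starts at zero. Then $\tilde\xi$ is independent of $(U,Y)$, and it enters $Z$ through the factor

$$\exp\Big[\int\tilde\xi^{\sf T}(dY-I\xi^Uds)-\tfrac12\int\tilde\xi^{\sf T}I\tilde\xi\,ds\Big].$$

This is the likelihood of a linear Gaussian filtering problem. By the Kalman–Bucy theorem [11], the weighted covariance of $\xi(s)$ is non-random and solves $P'=aP+Pa^{\sf T}+q-PIP$ with $P(0)=P_0$. Its inverse solves (3) with initial value $P_0^{-1}$. Letting $P_0^{-1}\to0$ proves (i). ∎

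*Proof of (ii).* As in Le Cam's one-step method, we make a rough estimate and then correct it linearly. Because $I(X_*)>0$, the mean record $\mu(X)=(\eta_in_i)_i$ is bi-Lipschitz on a small closed ball $\mathcal B$, on which $I>0$.

Average the counts over the first $k_1=\lceil\epsilon^{-4/3}\rceil$ slots, and choose $\tilde X\in\mathcal B$ with $\mu(\tilde X)$ nearest to that average. The statistical error is $O(k_1^{-1/2})$ and the drift is $O(\epsilon^2k_1)$. Hence $\tilde X-X_{k_1}=O(\epsilon^{2/3})$ in every $L^p$. This is the quasi-static estimate, with accuracy $S^{-1/3}$.

Starting from $r=\tilde X$, $\Pi=0$ and $H=0$ at slot $k_1$, iterate

$$\begin{aligned}r_{k+1}&=r_k-\epsilon^2L,\\ \Pi_{k+1}&=\Pi_k+\epsilon^2\,(I-\Pi_ka-\Theta_k\Pi_k),\\ H_{k+1}&=H_k+\epsilon^2\,\big[\sigma-\Pi_k(g-L)-\Theta_kH_k\big],\end{aligned} \tag{5}$$

where all functions are evaluated at $(y_k,r_k)$. Report $\hat T=T(\hat X)$, with $\hat X=r_K+\Pi_K^{-1}H_K$.

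The first two lines are Euler schemes, so $\Pi_k$ and $\Pi_K^{-1}$ are uniformly bounded for small $\epsilon$. The Burkholder and Gronwall inequalities give $D_k\equiv X_k-r_k=O(\epsilon^{2/3})$ in every $L^p$.

Put $\zeta_k=\Pi_kD_k-H_k$, so that $\zeta_{k_1}=0$ and $X_K-\hat X=\Pi_K^{-1}\zeta_K$. From (1) and (5),

$$\begin{aligned}\zeta_{k+1}&=(1-\epsilon^2\Theta_k)\zeta_k-\epsilon^2\chi_k+O(\epsilon^4),\\ \chi_k&=\sigma+\Pi_k(e_k-g)-(I-\Pi_ka)D_k .\end{aligned} \tag{6}$$

Given the past, $\sigma$ has mean $ID_k+O(|D_k|^2)$, and $e_k-g$ has mean $-aD_k+O(|D_k|^2)$. The conditional mean of $\chi_k$ is therefore $O(|D_k|^2)$. Summed over all slots, it contributes $O(\epsilon^{4/3})=o(\epsilon)$ to $\zeta_K$.

At $D_k=0$ the variables $\sigma$ and $e_k-g$ are uncorrelated, so $\chi_k$ has conditional covariance $I+\Pi_kq\Pi_k+O(|D_k|)$. Given the first $k_1$ slots, $r_k$, $\Pi_k$ and $\Theta_k$ are deterministic, and $\tilde X\to X_0$ in probability. It follows that $\epsilon^{-2}\mathbb E\,\zeta_K\zeta_K^{\sf T}\to\Sigma(s)$, where

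$$\Sigma'=-\Theta\Sigma-\Sigma\Theta^{\sf T}+I+\Pi q\Pi,\qquad\Sigma(0)=0 .$$

The solution is $\Sigma=\Pi$. The second moment of $(X_K-\hat X)/\epsilon$ thus tends to $\Pi^{-1}$. Its fourth moment is bounded by (6), so expanding $\ln T$ gives $\mathcal R\to\mathcal V$. Every estimate is uniform on $\mathcal B$. ∎

The optimal error is therefore of order $S^{-1/2}$, and this conclusion is not special to spherical symmetry. For Kerr, the hypothesis $I>0$ says that the gradients $\nabla n_i$ of the detected packets span the $(M,J)$ plane. This holds, for a suitable choice of packets, on an open dense set of non-extremal parameters. Otherwise every $n_i$ would be constant along some curve. But by Page's low-frequency formula [3], the $\ell=1$ photon occupations satisfy $n_{m=0}/\omega^3\to{\rm const}\cdot(r_+-r_-)^3$ and $n_{m=1}/n_{m=-1}\to e^{\Omega/T}$ as $\omega\to0$. These two limits determine $M$ and $J$.

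## How sharp is the temperature of an evaporating hole?

Consider a Schwarzschild hole emitting photons and gravitons into empty space. Having taken $\epsilon\to0$, we let $\tau\to\infty$ and then remove the cutoffs on frequency and angular momentum. Sums over packets per unit time become $\sum_i\int d\omega/2\pi$, where $i$ now labels species, polarization and partial wave. Each channel has a constant efficiency $\eta_i$, and at least one is non-zero.

By scale invariance, $n_i=f_i(x)=\Gamma_i(x)/(e^{8\pi x}-1)$ with $x=M\omega$. Per unit time and in Planck units, (2) becomes $L=\alpha/M^2$ and $(I,a,q)=(c,A,Q)/M^3$, with

$$\begin{aligned}\alpha&=\sum_i\int\frac{dx}{2\pi}\,xf_i,& c&=\sum_i\int\frac{dx}{2\pi}\,\frac{\eta_i\,(xf_i')^2}{f_i(1+\eta_if_i)},\\ A&=2\sum_i(1-\eta_i)\int\frac{dx}{2\pi}\,x\,\frac{\ln(1+\eta_if_i)}{\eta_i},\quad& Q&=\sum_i(1-\eta_i)\int\frac{dx}{2\pi}\,\frac{x^2f_i(1+f_i)}{1+\eta_if_i}.\end{aligned} \tag{7}$$

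We integrated by parts in $A$, and $\eta_i=0$ is understood as a limit. The convergence of (7) is proved at the end of this section.

The optimal mass variance is $P=1/\Pi$. In the variable $u=\ln(M_0/M)$, equation (3) reads

$$\alpha\,\frac{dP}{du}=2AP+Q-cP^2,\qquad P(0)=\infty . \tag{8}$$

Solving it, and using $(\delta T/T)^2=P/M^2$ with $S=4\pi M^2$, gives the precision law

$$\boxed{\ \Big(\frac{\delta T}{T}\Big)^2=\frac{4\pi}{c\,S}\Big[A+\rho\coth\Big(\frac\rho\alpha\ln\frac{M_0}{M}\Big)\Big],\qquad\rho=\sqrt{A^2+cQ}.\ } \tag{9}$$

When only a small fraction of the mass has been lost, (9) becomes

$$\Big(\frac{\delta T}{T}\Big)^2\,\frac{\Delta M}{M}\simeq\frac{4\pi\alpha}{c\,S}.$$

This is the sharp form of the estimate in [2]. It gives the least mass that must be spent to reach a prescribed precision.

When everything is detected, $A=Q=0$, and at any stage of the evaporation

$$\Big(\frac{\delta T}{T}\Big)^2=\frac{4\pi\alpha}{c\,S\ln(M_0/M)} . \tag{10}$$

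The observer then knows the radiated energy exactly, so old data never lose their value. Each e-fold of mass supplies the same information about $M$.

If any channel has $\eta_i<1$, then $A$ and $Q$ are positive, and the logarithmic gain stops. The mass variance levels off at $(A+\rho)/c$ squared Planck masses. A detector blind to gravitons is an example. The floor is at least $2A/c$ however small the unseen noise is, because the undetected luminosity amplifies any error in the mass.

For orientation, one can insert the black-body spectrum used in [2], taking $f_i\propto x^2/(e^{8\pi x}-1)$ and $f_i\ll1$. For perfect detection this gives

$$\frac{8\pi\alpha}{c}=\frac{6\zeta(4)}{12\zeta(4)-4\zeta(3)}\approx0.79,\qquad \frac{\delta T}{T}\approx\frac{0.63}{\sqrt{S\ln(M_0/M)}} .$$

These numbers are only indicative, whereas (9) holds with the true greybody factors.

It remains to show that $c$ is finite. This needs an argument, because $c$ involves derivatives of infinitely many greybody factors, and $c=\infty$ would remove the limit on precision.

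*Convergence of (7).* Set $M=1$, $\lambda=\ell+1$ and $z=r+2\ln(r/2-1)$. For either polarization, $\Gamma=|t_\ell|^2$ is the transmission probability for $\psi''=(V-\omega^2)\psi$ with [15]

$$V=\Big(1-\frac2r\Big)\Big[\frac{\ell(\ell+1)}{r^2}-\frac\beta{r^3}\Big].$$

Here $\beta=0$, $\ell\ge1$ for photons, and $\beta=6$, $\ell\ge2$ for gravitons. The potential is positive with a single maximum, and $V\ge\lambda^2/4z^2$ for $z\ge4$. Since $V\le\lambda^2(1-2/r)/r^2$, the interval $\{V\ge\omega^2/2\}$ has length at most $d=7\lambda/\omega$. Below, $\lesssim$ hides constants independent of $\ell$ and $\omega$.

Let $\psi_\pm\sim e^{\pm i\omega z}$ as $z\to\pm\infty$, and put $k_\pm=\mp\psi_\pm'/\psi_\pm$, so that ${\rm Im}\,k_\pm=-\omega/|\psi_\pm|^2$. The quantity $\mathcal E=|\psi'|^2+(\omega^2-V)|\psi|^2$ obeys $\mathcal E'=-V'|\psi|^2$. Hence $\mathcal E\le2\omega^2$ for $\psi_-$ to the left of the maximum, and for $\psi_+$ to the right.

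Put $\delta=1/4d^2$. Where $V\le\omega^2-\delta$, we then have on the respective sides

$$|{\rm Im}\,k_\pm|\ge\frac{\delta}{2\omega},\qquad|{\rm Re}\,k_\pm|\le\frac{\omega}{\sqrt\delta}\,|{\rm Im}\,k_\pm| .$$

In that region the outgoing Green function satisfies $|G(z,z)|=|k_++k_-|^{-1}\le2\omega/\delta$.

For $z_0$ in the remaining interval $[z_1,z_2]$, let $\varphi=G(\cdot,z_0)$. Integration by parts gives

$$\int_{z_1}^{z_2}\big(|\varphi'|^2+(V-\omega^2)|\varphi|^2\big)dz+k_-|\varphi(z_1)|^2+k_+|\varphi(z_2)|^2=\overline{\varphi(z_0)} .$$

Its imaginary and real parts yield

$$|\varphi(z_1)|^2\le\frac{2\omega}{\delta}|\varphi(z_0)|,\qquad\int|\varphi'|^2\le\Big(1+\frac\omega{\sqrt\delta}\Big)|\varphi(z_0)|+\delta\,d\,\sup|\varphi|^2,$$

with the integral and supremum over $[z_1,z_2]$. Insert these in $\sup|\varphi|^2\le2|\varphi(z_1)|^2+2d\int|\varphi'|^2$. The last term is absorbed because $2\delta d^2=1/2$, and so $|G(z,z)|\lesssim\lambda^2/\omega$ everywhere.

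Now $M\partial_MV=-(2V+zV')$ has $L^1$ norm $\lesssim\lambda^2$, and first-order perturbation theory gives $\partial_M\ln t_\ell=-\int G(z,z)\,\partial_MV\,dz$. Since $\Gamma$ depends only on $M\omega$,

$$|\omega\,\partial_\omega\ln\Gamma|\lesssim\lambda^4/\omega .$$

We also need a tunnelling bound. Let $\lambda\ge9$ and $\omega\le\lambda/30$, so that the turning points satisfy $z_a<4$ and $z_b>\lambda/3\omega$. The bound on $\mathcal E$ gives $|\psi_-(z_a)|\le2+\sqrt2\,\omega d\lesssim\lambda$. Likewise $|t_\ell\psi_-(z_b)|\lesssim\lambda$, since this scattering state has $\mathcal E\le4\omega^2$ to the right of the maximum.

Let $v$ be the real solution with $v(z_a)=0$ and $v'(z_a)=1$. It is convex and increasing up to $z_b$. On $[5,\lambda/3\omega]$ we have $V-\omega^2\ge\lambda^2/9z^2$, so comparison gives $v\ge(3/\lambda)(z/5)^{\lambda/3}$ there. Expanding $\psi_-$ in real solutions shows that $|{\rm Im}[\overline{\psi_-(z_a)}\psi_-(z_b)]|=\omega v(z_b)$. Therefore

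$$|t_\ell|\lesssim\frac{\lambda^2}{\omega\,v(z_b)}\lesssim\frac{\lambda^3}{\omega}\Big(\frac{15\omega}{\lambda}\Big)^{\lambda/3}\lesssim\omega^2\,2^{-\lambda/3}.$$

For $\lambda<9$ the same final bound follows from $\Gamma=O(\omega^{2\ell+2})$ [3].

The integrand of $c$ is thus $\lesssim[\lambda^8/\omega^2+(1+\omega)^2]\,\Gamma/(e^{8\pi\omega}-1)$, with multiplicity $\lesssim\lambda$. Use the tunnelling bound for $\omega\le\lambda/30$, and $\Gamma\le1$ above it. Both contributions are integrable and decay exponentially in $\lambda$. The same bounds control $\alpha$, $A$ and $Q$. ∎

## Equilibrium in de Sitter

The two horizons of Schwarzschild–de Sitter space have different temperatures. One way to restore equilibrium, advocated in [2], is to enclose the hole in an isothermal cavity [16]. One might expect this to make the temperature easier to pin down, since the observer can now wait. Theorem 1 shows how little the waiting can achieve.

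Let $F(r)=1-2M/r-\Lambda r^2/3$, with event horizon $r_b$ and a wall at $r_w$ in the static region. The state is now the quasi-local energy $E={\rm const}-r_w\sqrt{F(r_w)}$. It obeys $dE=T\,dS$, with

$$T=\frac{1-\Lambda r_b^2}{4\pi r_b\sqrt{F(r_w)}},\qquad\frac{2S}{C}=\frac{r_b(1-\Lambda r_b^2)}{2r_wF(r_w)}-\frac{1+\Lambda r_b^2}{1-\Lambda r_b^2}, \tag{11}$$

where $C=dE/dT$. Times and frequencies are measured at the wall, and all lengths scale with $M_*$. The model (1) then applies with $X=E/M_*$. The wall emits thermal radiation at temperature $T_w$, and the observer receives a fraction $\eta_i$ of what comes back.

**Theorem 2.** *At an equilibrium $T=T_w$ with finite non-zero $C$, define*

$$\mathcal K=\sum_i\omega_i^2\Gamma_ib_i(1+b_i),\qquad\theta=\frac1{\mathcal K}\sum_i\omega_i^2\Gamma_ib_i(1+b_i)\,\frac{\eta_i\Gamma_i(1+b_i)}{1+\eta_ib_i},$$

*where the sums over packets are taken per unit time, and let $t_0=T^2|C|/\mathcal K$. If some packet is detected, then $0<\theta\le1$, and the optimal error after a time $t$ is*

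$$\boxed{\ \Big(\frac{\delta T}{T}\Big)^2=\frac{\coth(t/t_0)-(1-\theta)\,{\rm sgn}\,C}{\theta\,|C|}\ >\ \frac1{|C|}.\ } \tag{12}$$

*Proof.* Since $\eta_i,\Gamma_i\le1$, the number $\theta$ is a weighted mean of numbers in $[0,1]$, not all zero. Write $\mathcal C=T^2C$. The outgoing occupation is $n=b+\Gamma[(e^{\omega/T}-1)^{-1}-b]$. The bracket vanishes at equilibrium, so the derivative of $\Gamma$ drops out, and

$$n=b,\qquad\kappa=\Gamma b(1+b),\qquad{\rm Var}\,\Delta=2\kappa,\qquad\partial_En=\omega\kappa/\mathcal C .$$

Equation (2) then gives $L=0$ and

$$I=\frac{\theta\mathcal K}{\mathcal C^2},\qquad a=-\frac{(1-\theta)\mathcal K}{\mathcal C},\qquad q=(2-\theta)\mathcal K .$$

Hence $a^2+Iq=\mathcal K^2/\mathcal C^2=t_0^{-2}$, and (3) is solved by $1/\Pi=[a+t_0^{-1}\coth(t/t_0)]/I$. Multiplying by $(\partial_E\ln T)^2=1/(TC)^2$ gives (12). ∎

On the stable branch, $C>0$, the squared error tends to exactly $1/C$ for every detector and every set of greybody factors. This is the variance of the canonical ensemble, which one knows without watching the hole at all. In equilibrium, past emission does not improve the estimate of the present state, as in Burke's theorem for queues [17].

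On the unstable branch there is no canonical ensemble, but the tracking problem is still well posed. Its limit is $(2-\theta)/(\theta|C|)$. The fluctuation formula of [9] thus survives for negative heat capacity as a bound on measurement.

Theorem 2 includes $\Lambda=0$, but de Sitter space adds a new feature. Put $\sqrt\Lambda\,r_b=1-\delta$ and $\sqrt\Lambda\,r_w=1+\xi\delta$, with $0<|\xi|<1$. As the hole approaches the Nariai limit $\delta\to0$, (11) gives

$$\frac SC\simeq\frac{\xi^2}{2\delta(1-\xi^2)} .$$

The coefficient of $S^{-1/2}$ in the optimal error therefore diverges. A large entropy alone does not guarantee a uniform precision.

Finally, compare (12) with (10). A free Schwarzschild hole has $|C|=2S$, so perfect detection gives

$$|C|\Big(\frac{\delta T}{T}\Big)^2=\frac{8\pi\alpha}{c\ln(M_0/M)} ,$$

which eventually falls below one. By continuity of (9), so does the value for any sufficiently efficient detector. The evaporating hole has the better determined temperature because nothing enters it unrecorded, whereas the bath that maintains equilibrium keeps adding energy at random.

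## What remains...

These results are theorems about the adiabatic model (1), in the limit of large mass at fixed $M/M_0$ or $t/t_0$. They do not reach the Planckian end of evaporation. The model omits recoil and the wandering of the spin axis. It also omits the fine correlations of a unitary theory, which may help very complex measurements after the Page time [7]. The lower bounds concern outgoing radiation, so they do not apply to an observer who weighs the hole, probes it, or logs the quanta emitted by the wall.

Two problems follow directly. The integrals (7) should be evaluated with the exact greybody factors, which we have not done. The de Sitter analysis should also be carried out without a wall, where the cosmological horizon supplies a colder bath whose temperature depends on the mass. Equations (2) and (3) already allow such a bath, and what is missing is a model of the detector between the two horizons.
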